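\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EXP}{\textsf{EXPTIME}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\dist}{\textsf{dist}}
\newcommand{\slack}{\textsf{slack}}
\newcommand{\need}{\textsf{need}}
\newcommand{\src}{\textsf{src}}
\newcommand{\snk}{\textsf{snk}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{The complexity of shortest congestion-free migration \\ of splittable flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how hard it is to reroute splittable flows without congestion in the smallest number of steps.
Although feasibility can be decided in polynomial time, we prove that minimizing the number of steps is \EXP-complete, already for two commodities in an acyclic network.
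We also prove that the problem has a fully polynomial-time approximation scheme.
\end{abstract}

\section{Introduction}\label{sec-intro}
The controller of a communication network regularly replaces one routing of the traffic by another.
Switches do not execute its instructions simultaneously, so for a while some flows use their old routes and others their new ones.
A link can then be overloaded even though both routings respect its capacity.
The usual remedy is to pass through intermediate routings, chosen so that each step is safe in whatever order the flows are updated.
This approach was introduced in the systems SWAN~\cite{swan} and zUpdate~\cite{zupdate}, and it is now a central part of the study of \emph{consistent network updates}~\cite{survey}.
It is a continuous relative of the reconfiguration problems of Ito et al.~\cite{ito}, in which one feasible solution must be turned into another through feasible solutions.

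We study the basic version, in which flows are splittable and demands are fixed.
We are given a directed graph $G=(V,E)$ with capacities $c$ and $k$ \emph{commodities}.
Commodity $i$ has a source $\src_i$, a sink $\snk_i$, and a demand $d_i$.
A \emph{routing} $x=(x_1,\ldots,x_k)$ consists of a flow $x_i\in\R_{\geq 0}^E$ of value $d_i$ from $\src_i$ to $\snk_i$, for every $i$, such that $\sum_i x_i(e)\leq c(e)$ for every edge $e$.
A step from a routing $x$ to a routing $y$ is \emph{consistent} if
\[
\sum_{i=1}^{k}\max\{x_i(e),y_i(e)\}\leq c(e)\qquad\text{for all } e\in E.
\]
We call this the \emph{edge model}~\cite{bfw}.
In the \emph{tunnel model}~\cite{swan}, each commodity comes with a list of source--sink paths, its \emph{tunnels}, and a routing divides the demand among them.
A step is consistent if the capacities hold when each tunnel carries the larger of its old and new amounts.
In either model, a \emph{migration} of length $L$ is a sequence $\langle x^0,\ldots,x^L\rangle$ of routings in which every step is consistent.
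The {\sc Shortest Migration} problem asks, given a network, two routings $a$ and $b$, and an integer $L$, whether some migration of length at most $L$ leads from $a$ to $b$.
All input numbers are rational and written in binary.

Hong et al.~\cite{swan} showed that $\lceil 1/s\rceil-1$ steps suffice if both $a$ and $b$ leave a fraction $s$ of every link unused.
They also observed that the migrations of a given length are described by a linear program, so that a shortest one can be found by trying increasing lengths.
This method is not polynomial, since the program grows with the length and the length can be exponential in the size of the input.
For example, let two commodities of integer demand $D$ exchange two parallel edges of capacity $D+1$.
They can move at most two units per step in total, and hence need $D$ steps.
Brandt, F\"orster, and Wattenhofer~\cite{bfw} overcame this obstacle for the feasibility question: one can decide in polynomial time whether a migration of \emph{some} length exists.
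Hardness results are known in other models, namely for integral or unsplittable flows~\cite{bfw,unsplit}, when link latencies are taken into account~\cite{latency}, and when individual nodes are updated~\cite{amiri}.
For the original problem of splittable flows, the complexity of minimizing the length has remained open.
To our knowledge, neither a hardness result nor a polynomial-time approximation guarantee was known.

We answer both the exact and the approximate question, in both models.
First, {\sc Shortest Migration} is \EXP-complete.
By the time hierarchy theorem it therefore has no polynomial-time algorithm, without any complexity assumption.
In the edge model this holds for two commodities in an acyclic network, whereas a single commodity can always be moved in one step.
Second, for every $\varepsilon>0$, a migration at most $1+\varepsilon$ times longer than a shortest one can be found in time polynomial in the input size and $1/\varepsilon$.
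The migration is returned as a list of polynomially many \emph{phases}, each of which repeats one fixed change of the routing a stated number of times.

For the lower bound (Section~\ref{sec-hardness}), we start from a result of Balaji et al.~\cite{balaji}: it is \EXP-hard to compare two values computed by iterating a program with operations $\max$ and $+$.
We express this comparison by linear inequalities between consecutive time steps, bounding one value from above and the other from below.
We then build a network in which traffic moves from old to new routes at an almost constant rate.
The small deviations from that rate play the role of the variables, and each inequality becomes the consistency condition of one edge.
Membership in \EXP\ is immediate from the linear program (Section~\ref{sec-membership}).

For the approximation scheme (Section~\ref{sec-approx}), we average a shortest migration over time, with weights that decay exponentially.
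The result is again a migration, and along it the unused capacity of every edge changes slowly in \emph{relative} terms.
Long stretches can then be replaced by single phases at almost no cost, and a linear program of polynomial size finds suitable phases.

\section{Preliminaries}\label{sec-prelim}
We write $[n]=\{1,\ldots,n\}$ and $m=|E|$.
Inequalities, maxima, and minima of vectors are taken coordinatewise.
Networks may have parallel edges, which can be subdivided if desired.

\paragraph{A common form for both models.}
A \emph{channel} is a pair consisting of a commodity and an edge in the edge model, and a tunnel in the tunnel model.
Let $J$ be the set of channels, and let $A\in\{0,1\}^{E\times J}$ record which channels use which edges.
The routings form a polytope
\[
\mathcal{P}=\{x\in\R^J \mid x\geq 0,\ Bx=d,\ Ax\leq c\},
\]
where the equations $Bx=d$ express demands and flow conservation.
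A step from $x$ to $y$ is consistent exactly when $A\max\{x,y\}\leq c$.
We define two vectors indexed by $E$,
\[
\slack(x)=c-Ax\qquad\text{and}\qquad \need(x,y)=A\max\{y-x,0\}.
\]
Thus, for $x,y\in\mathcal{P}$, the step from $x$ to $y$ is consistent if and only if $\need(x,y)\leq\slack(x)$.
The function $\slack$ is affine.
The function $\need$ satisfies the triangle inequality, and $\need(x,y)\leq Ay\leq c$.

We let $\dist(x,y)$ be the length of a shortest migration from $x$ to $y$, and we say that $y$ is \emph{reachable} from $x$ if this number is finite.
The next two propositions collect the elementary facts that we need.

\begin{proposition}\label{pr-convex}
Consistency is a reflexive and symmetric relation, and the consistent pairs form a convex set.
In particular, migrations can be reversed and padded, and a convex combination of migrations of equal length is a migration.
The migrations of length $L$ are described by a system of linear inequalities of size polynomial in $L$ and the size of the network.
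\end{proposition}

\begin{proof}
The step from $x$ to $y$ is consistent if and only if there is a vector $z$ with $z\geq x$, $z\geq y$, and $Az\leq c$.
All the statements follow.
\end{proof}

A \emph{phase} of length $H\geq 1$ from $u$ to $v$ is the sequence of routings $u+\frac{t}{H}(v-u)$, for $0\leq t\leq H$.

\begin{proposition}\label{pr-phase}
Let $u,v\in\mathcal{P}$.
If $\need(u,v)\leq H\cdot\min\{\slack(u),\slack(v)\}$ then the phase of length $H$ from $u$ to $v$ is a migration.
\end{proposition}

\begin{proof}
Each step of the phase needs $\need(u,v)/H$.
The slack of each routing in the phase is a convex combination of $\slack(u)$ and $\slack(v)$.
\end{proof}

\section{EXPTIME-completeness for two commodities}\label{sec-exact}

\subsection{EXPTIME-hardness}\label{sec-hardness}
A \emph{monotone straight-line program} is a sequence of assignments to finitely many variables.
Each assignment sets one variable to the maximum of a non-empty list of terms, where a term is a sum of variables and a constant in $\{0,1\}$.
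We use the following theorem of Balaji, Kiefer, Novotn\'y, P\'erez, and Shirmohammadi~\cite{balaji}, who call the problem \emph{powering}.

\begin{theorem}[\cite{balaji}]\label{th-powering}
The following problem is \EXP-hard.
We are given a monotone straight-line program, non-negative integer initial values, two of the variables, and a number of repetitions written in binary.
Decide whether the first variable is at least as large as the second after the program has been executed that many times.
\end{theorem}

We first bring this problem into a normal form, which is close to the one used in~\cite{balaji} for Markov decision processes.
A square matrix is \emph{averaging} if each of its rows is the average of two, possibly equal, standard unit vectors.

\begin{lemma}\label{le-normal}
The following problem is \EXP-hard.
We are given averaging $n\times n$ matrices $Q^1$ and $Q^2$, a vector $\nu\in\{0,1\}^n$, indices $i_0,j_0\in[n]$ such that $Q^1$ and $Q^2$ agree in row $i_0$, and an integer $M\geq 1$ in binary.
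Let
\[
v(0)=\nu\qquad\text{and}\qquad v(t+1)=\max\{Q^1v(t),Q^2v(t)\}.
\]
Decide whether $v_{i_0}(M)\geq v_{j_0}(M)$.
\end{lemma}

\begin{proof}
Take an instance of Theorem~\ref{th-powering} with $R\geq 1$ repetitions.
Replace the constants by two variables that permanently hold $0$ and $1$.
Add a flag variable, which is initially $1$ and is set to $0$ at the end of the program.
Let each original variable start at $0$, and begin the program by adding to it the product of the flag and its original initial value.
This product is computed by polynomially many additions, using repeated doubling.
Now all initial values lie in $\{0,1\}$, and the results of the $R$ repetitions are unchanged.

One execution of the program is computed by a circuit with binary gates $+$ and $\max$.
By inserting copying gates of the form $g+0$, we arrange the circuit in layers $0,\ldots,\ell$ with the following properties.
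Layer $0$ contains the inputs, each other layer reads only from the preceding one, each layer contains a copy of the value $0$, and layer $\ell$ consists of copying gates that deliver the outputs.
Every gate can then be written as $\max\{g_1+g_2,g_3+g_4\}$, with $g_1,\ldots,g_4$ in the preceding layer.
For a gate that computes a sum, we take the two arguments of the maximum to be identical.

Identify layer $\ell$ with layer $0$ and regard each gate as a variable.
The variables of layer $0$ start with the initial values and all others start with $0$; this defines $\nu$.
Update all variables simultaneously.
By induction, after $j\ell+r$ updates, where $1\leq r\leq\ell$, layer $r$ holds the values that it has in execution $j+1$ of the program.
Dividing the values after $t$ updates by $2^t$ gives a recurrence of the required form.
We take $M=R\ell$ and let $i_0$ and $j_0$ be the two outputs to be compared.
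Since $i_0$ is a copying gate, the two matrices agree in its row.
\end{proof}

Next, we remove the maxima.
A \emph{chain system} consists of a set $W$ of variables, vectors $f,g\in\{-1,0,1\}^W$, an integer $T\geq 1$ in binary, and a list of constraints.
A \emph{constraint} is a pair $(X,Y)$ of explicitly listed, non-empty multisets over $W$ with $|X|=|Y|$.
A \emph{solution} is a sequence $w(0),\ldots,w(T)\in\R^W$ such that $w(0)=f$, $w(T)=g$, and
\begin{equation}\label{eq-chain}
\sum_{i\in X}w_i(t+1)\leq\sum_{j\in Y}w_j(t)
\end{equation}
for every constraint $(X,Y)$ and every $0\leq t<T$.
A solution is \emph{small} if all its entries lie in $[-1,1]$.

The two main groups of variables in the next proof are those of the classical primal and dual linear programs for a Markov decision process~\cite{puterman}.
The point is that a comparison needs an upper bound on only one value and a lower bound on only the other, and the two programs supply these bounds independently.

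\begin{lemma}\label{le-chain}
An instance of the problem in Lemma~\ref{le-normal} can be transformed in polynomial time into a chain system with the following properties.
For a yes-instance, the system has a small solution.
For a no-instance, it has no solution.
\end{lemma}

\begin{proof}
The variables are $\zeta$, $\omega$, $u_i$, and $\mu_{i,\alpha}$, for $i\in[n]$ and $\alpha\in\{1,2\}$.
We set $T=M+1$.
A primed variable is evaluated at time $t+1$ and an unprimed one at time $t$.
For all $i,j\in[n]$ and $\alpha\in\{1,2\}$, we impose
\begin{align}
\zeta' &\leq \zeta, \label{eq-zero}\\
\zeta' &\leq \mu_{i,\alpha}, \label{eq-nonneg}\\
2u_i' &\leq \sum_{r\in[n]}2Q^\alpha_{ir}\,u_r, \label{eq-upper}\\
2\mu_{j,1}'+2\mu_{j,2}' &\leq \sum_{r\in[n]}\bigl(2Q^1_{rj}\,\mu_{r,1}+2Q^2_{rj}\,\mu_{r,2}\bigr), \label{eq-mass}\\
\omega' &\leq u_{j_0}+\sum_{r\in[n]}\nu_r(\mu_{r,1}+\mu_{r,2}). \label{eq-check}
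\end{align}
At time $0$, we prescribe $\zeta=0$, $\omega=-1$, $u=-\nu$, and $\mu_{i_0,1}=1$, with all other entries of $\mu$ equal to $0$.
At time $T$, we prescribe $\zeta=\omega=0$, $u_i=-1$ for all $i$, and $\mu=0$.
By \eqref{eq-zero} and these boundary values, $\zeta$ is always $0$.
All coefficients above lie in $\{0,1,2\}$.
We can therefore add copies of $\zeta$ to the shorter side of each inequality and obtain an equivalent constraint of the form \eqref{eq-chain}.

Note that $0\leq v_i(t)\leq 1$ for all $i$ and $t$.
For $0\leq t\leq M$, define
\[
\Phi(t)=\sum_{i\in[n]}\bigl(\mu_{i,1}(t)+\mu_{i,2}(t)\bigr)\,v_i(M-t).
\]
Then $\Phi(0)=v_{i_0}(M)$, and the right side of \eqref{eq-check} at time $M$ equals $u_{j_0}(M)+\Phi(M)$.

Suppose that the system has a solution.
Induction on $t$ using \eqref{eq-upper} gives $u(t)\leq -v(t)$.
By \eqref{eq-nonneg}, we have $\mu(t)\geq 0$ for $t\leq M$.
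Hence, for $0\leq t<M$, inequality \eqref{eq-mass} and the recurrence for $v$ give
\begin{equation}\label{eq-phi}
\Phi(t+1)\leq\sum_{i,\alpha}\mu_{i,\alpha}(t)\,\bigl(Q^\alpha v(M-t-1)\bigr)_i\leq\Phi(t).
\end{equation}
The last use of \eqref{eq-check} now yields
\[
0=\omega(T)\leq u_{j_0}(M)+\Phi(M)\leq v_{i_0}(M)-v_{j_0}(M),
\]
so we started from a yes-instance.

Conversely, suppose that $v_{i_0}(M)\geq v_{j_0}(M)$.
For $0\leq t\leq M$, let $\zeta(t)=0$, $\omega(t)=-1$, and $u(t)=-v(t)$.
For $t=1,\ldots,M$, let $\mu_{j,1}(t)+\mu_{j,2}(t)$ be the value that makes \eqref{eq-mass} an equality.
If $t<M$, assign all of this value to an index $\alpha$ that maximizes $(Q^\alpha v(M-t-1))_j$.
If $t=M$, assign it to $\alpha=1$.
The vector $\mu(0)$ is also supported on a maximizing index, since the two matrices agree in row $i_0$.
Thus each $\mu(t)$, for $t\leq M$, is a probability vector, and both inequalities in \eqref{eq-phi} are equalities.

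Together with the prescribed values at time $T$, this satisfies \eqref{eq-zero}--\eqref{eq-mass}.
Inequality \eqref{eq-check} holds for $t<M$ because its right side is at least $-1$.
For $t=M$, it reads $0\leq v_{i_0}(M)-v_{j_0}(M)$.
All entries lie in $[-1,1]$, as required.
\end{proof}

It remains to realize a chain system by flows.
Since we want only two commodities, many variables must share one commodity, and we have to prevent flow from escaping along the route of another variable.
Itai~\cite{itai} simulated linear programs by static two-commodity flows, using edges on which the two commodities compete.
We also use such edges, but ours couple two consecutive time steps.

\paragraph{Registers and links.}
Fix a chain system, and let $L=4T$.
We create a set of \emph{registers}, each of color $1$ or $2$.
Every variable in $W$ is a \emph{main} register of color $1$.
For each constraint $(X,Y)$, we add the following \emph{auxiliary} registers:
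\begin{itemize}
\item for each occurrence of a variable $j$ in $Y$, a register $p$ of color $2$ and a register $\bar p$ of color $1$;
\item for each occurrence of a variable $i$ in $X$, a register $q$ of color $2$.
\end{itemize}
A \emph{link} is a pair of sets of registers, called its \emph{left} and \emph{right} sides.
The constraint $(X,Y)$ gives rise to the following links:
\begin{itemize}
\item[(L1)] $(\{p\},\{j\})$, for each occurrence $j$ in $Y$ and its register $p$;
\item[(L2)] $(\{\bar p\},\{p\})$, for each occurrence in $Y$ and its registers $p$ and $\bar p$;
\item[(L3)] one link with all the registers $q$ of this constraint on the left and all its registers $\bar p$ on the right;
\item[(L4)] $(\{i\},\{q\})$, for each occurrence $i$ in $X$ and its register $q$.
\end{itemize}
The two sides of a link have the same size.
All registers on one side have color $1$, and all those on the other side have color $2$.
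Each auxiliary register is on the left of exactly one link and on the right of exactly one link.

A \emph{run} assigns a real number $\rho_r(t)$ to every register $r$ and every time $0\leq t\leq L$, subject to two conditions.
First, $\rho_i(0)=f_i$ and $\rho_i(L)=g_i$ for main registers $i$, while $\rho_r(0)=\rho_r(L)=0$ for auxiliary registers $r$.
Second, for every link $(U,U')$ and every $0\leq t<L$,
\begin{equation}\label{eq-link}
\sum_{r\in U}\rho_r(t+1)\leq\sum_{r\in U'}\rho_r(t).
\end{equation}

\begin{lemma}\label{le-run}
If there is a run then the chain system has a solution.
If the chain system has a small solution then there is a run with all values in $[-1,1]$.
\end{lemma}

\begin{proof}
Given a run and a constraint $(X,Y)$, apply (L4), (L3), (L2), and (L1) in turn.
For $0\leq s<T$, this gives
\[
\sum_{i\in X}\rho_i(4s+4)\leq\sum_q\rho_q(4s+3)\leq\sum_{\bar p}\rho_{\bar p}(4s+2)\leq\sum_p\rho_p(4s+1)\leq\sum_{j\in Y}\rho_j(4s),
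\]
where the three middle sums range over the registers of this constraint.
Hence $w_i(s)=\rho_i(4s)$ defines a solution.

Given a small solution $w$, set $\rho_i(4s)=w_i(s)$ for every main register $i$ and $0\leq s\leq T$.
For $0\leq s<T$, set $\rho_p(4s+1)=\rho_{\bar p}(4s+2)=w_j(s)$ if $p$ and $\bar p$ belong to an occurrence of $j$, and set $\rho_q(4s+3)=w_i(s+1)$ if $q$ belongs to an occurrence of $i$.
Let all remaining values be $0$.
Then \eqref{eq-link} is an equality for the links (L1), (L2), and (L4).
For a link (L3), it is the corresponding inequality \eqref{eq-chain} if $t\equiv 2\pmod 4$, and it reads $0\leq 0$ otherwise.
\end{proof}

\paragraph{The network.}
Let $D=2L+2$.
We create the four terminals $\src_1$, $\snk_1$, $\src_2$, and $\snk_2$.
For each link $\lambda=(U,U')$, we create two new vertices joined by a \emph{link edge} $e_\lambda$ of capacity $|U|(D+2)$.
For each register $r$ of color $\kappa$, we create a vertex $n_r$, an edge from $\src_\kappa$ to $n_r$, and two paths from $n_r$ to $\snk_\kappa$:
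\begin{itemize}
\item the \emph{new route} of $r$ traverses, in an arbitrary fixed order, the link edges of the links that have $r$ on the left;
\item the \emph{old route} of $r$ does the same for the links that have $r$ on the right.
\end{itemize}
The gaps before, between, and after the link edges of a route are each bridged by a fresh edge, called a \emph{connector}, that belongs to this route only.
A route without link edges is a single connector.
All edges other than link edges have capacity $D$.
The demand of commodity $\kappa$ is $D$ times the number of registers of color $\kappa$.

Only routes of main registers contain more than one link edge, and every link edge lies on at most one such route.
The network is therefore acyclic.

Given a time $0\leq t\leq L$ and a value $\rho_r(t)\in[-1,1]$ for each register $r$, let
\[
y_r(t)=2t+1+\rho_r(t)\in[0,D].
\]
The \emph{standard flow} for these values sends $D$ units of the commodity of $r$ to $n_r$, then $y_r(t)$ of them along the new route and $D-y_r(t)$ along the old route.
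It loads the edge of a link $(U,U')$ with
\[
|U|D+\sum_{r\in U}\rho_r(t)-\sum_{r\in U'}\rho_r(t)\leq|U|(D+2),
\]
and every other edge with at most $D$.
Hence every standard flow is a routing.
We let $a$ and $b$ be the standard flows for the values that a run must take at times $0$ and $L$, respectively.

\begin{lemma}\label{le-forward}
If there is a run with all values in $[-1,1]$ then $\dist(a,b)\leq L$.
\end{lemma}

\begin{proof}
Take the standard flow of the run at each time.
An edge that is not a link edge carries only one commodity, so every step is consistent on it.
Each $y_r$ is non-decreasing, since $y_r(t+1)-y_r(t)=2+\rho_r(t+1)-\rho_r(t)\geq 0$.
On the edge of a link $(U,U')$, the commodity of $U$ is thus non-decreasing and the commodity of $U'$ is non-increasing.
The sum of the two maxima in the step from $t$ to $t+1$ is
\begin{equation}\label{eq-load}
\sum_{r\in U}y_r(t+1)+\sum_{r\in U'}\bigl(D-y_r(t)\bigr)
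=|U|(D+2)+\sum_{r\in U}\rho_r(t+1)-\sum_{r\in U'}\rho_r(t).
\end{equation}
By \eqref{eq-link}, this does not exceed the capacity.
\end{proof}

\begin{lemma}\label{le-backward}
If $\dist(a,b)\leq L$ then there is a run.
\end{lemma}

\begin{proof}
Let $\langle x^0=a,\ldots,x^L=b\rangle$ be a migration.
Its routings need not be standard.
However, the demands force every edge from $\src_\kappa$ to a vertex $n_r$ to carry exactly $D$ units of commodity $\kappa$.
Let $y_r(t)$ be the amount of these that enters the first connector of the new route of $r$ in $x^t$.
The remaining $D-y_r(t)$ units enter the first connector of the old route.

\begin{claim}\label{cl-load}
In $x^t$, the edge of a link $(U,U')$ carries at least $\sum_{r\in U}y_r(t)$ units of the commodity of $U$, and at least $\sum_{r\in U'}(D-y_r(t))$ units of the commodity of $U'$.
\end{claim}

\begin{proof}
A link edge is the only edge leaving its tail.
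If a side consists of auxiliary registers, then the first connectors of their routes all enter this tail, and the bound follows.

Otherwise, the side consists of a single main register, which has color $1$.
Consider any link edge on the route in question.
Exactly two edges leave its head: the next connector of this route, and a connector that enters $\snk_2$.
No edge leaves $\snk_2$, so the second connector carries none of commodity $1$.
Thus the amount of commodity $1$ never decreases along the route, and the bound follows again.
\end{proof}

Define $\rho_r(t)=y_r(t)-2t-1$.
These values are correct at times $0$ and $L$, by the definition of $a$ and $b$.
The two sides of a link use different commodities.
By Claim~\ref{cl-load} and consistency, the left side of \eqref{eq-load} is therefore at most the capacity $|U|(D+2)$.
The identity \eqref{eq-load} now gives \eqref{eq-link}.
\end{proof}

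\begin{theorem}\label{th-hardness}
{\sc Shortest Migration} is \EXP-hard on acyclic networks.
This holds in the edge model with two commodities, and in the tunnel model with two tunnels per commodity.
\end{theorem}

\begin{proof}
The network has polynomially many edges, and $L$ and $D$ have polynomially many bits.
The statement for the edge model follows from Lemmas~\ref{le-normal}--\ref{le-backward}.

For the tunnel model, delete $\src_1$ and $\src_2$.
Make each register $r$ a commodity with source $n_r$ and demand $D$, whose tunnels are its two routes.
A routing is now specified directly by the amounts $y_r$ on the new routes.
In any step, the sum of the maxima on a link edge is at least the left side of \eqref{eq-load}, with equality if all $y_r$ are non-decreasing.
Lemmas~\ref{le-forward} and~\ref{le-backward} follow as before.
\end{proof}

\subsection{Membership in EXPTIME}\label{sec-membership}
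By Proposition~\ref{pr-convex}, an instance is a feasibility question for a linear program of size polynomial in $L$ and the size of the input.
Linear programming takes polynomial time~\cite{schrijver}, and $L$ is at most exponential in the size of the input.
Together with Theorem~\ref{th-hardness}, this proves our first main result.

\begin{theorem}\label{th-complete}
{\sc Shortest Migration} is \EXP-complete in both models.
\end{theorem}

The theorem also limits how regular a shortest migration can be.

\begin{corollary}\label{co-phases}
Unless $\NP=\EXP$, no polynomial in the input size bounds the number of phases needed to describe a shortest migration.
\end{corollary}

\begin{proof}
Every step of a phase is a convex combination of its first and last steps.
Hence a phase is a migration if and only if these two steps are consistent.
If polynomially many phases always sufficed, we could guess their lengths and then find their endpoints with a linear program of polynomial size.
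This would place the problem in \NP.
\end{proof}

\section{An approximation scheme}\label{sec-approx}
In contrast with Corollary~\ref{co-phases}, few phases suffice if we allow a small loss.
This section uses only the common form of Section~\ref{sec-prelim}, so it applies to both models and to any number of commodities.

\begin{theorem}\label{th-fptas}
There is an algorithm that, given a network, routings $a$ and $b$, and a rational $\varepsilon>0$, runs in time polynomial in the input size and $1/\varepsilon$.
It either reports correctly that $b$ is not reachable from $a$, or returns a list of phases that together form a migration from $a$ to $b$ of length at most $(1+\varepsilon)\dist(a,b)$.
\end{theorem}

The proof has two stages.
The first deals with the two ends of the migration, where many edges may be saturated.
The second shows that everything in between can be covered by a small number of phases of equal length.

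Call an edge \emph{free} for a routing $x$ if it has positive slack in some routing reachable from $x$.
The idea of first creating slack on as many edges as possible is due to Brandt et al.~\cite{bfw}; a similar saturation argument is used for continuous Petri nets~\cite{fraca}.
We prove the quantitative form that we need.

\begin{lemma}\label{le-free}
One can compute in polynomial time an integer $\beta\geq 1$, bounded by a polynomial in the input size, such that $c(e)\leq 2^\beta$ for all $e$ and the following hold for each $x\in\{a,b\}$.
\begin{itemize}
\item[(i)] If $e$ is not free for $x$, then all routings reachable from $x$ agree on the channels that use $e$.
\item[(ii)] There is a routing $x^\star$ with $\dist(x,x^\star)\leq m$ in which every edge free for $x$ has slack at least $2^{-\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $e$ has slack $0$ both before and after a consistent step.
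Then no channel using $e$ increases, and as their sum stays equal to $c(e)$, none decreases.
This proves (i).

For (ii), let $F_r$ be the set of edges that have positive slack in some routing at distance at most $r$ from $x$.
The routings within this distance form a convex set.
Hence a single one of them, say $z^r$, has positive slack on all of $F_r$.

We claim that $F_{r+1}=F_r$ implies $F_{r+2}=F_{r+1}$.
Let $z$ be obtained by one consistent step from a routing $y$ with $\dist(x,y)\leq r+1$.
An edge $e\notin F_r$ has slack $0$ in every routing within distance $r+1$ of $x$.
By the first paragraph, $z^r$ and $y$ agree on the channels using $e$.
Consequently,
\[
\need(z^r,z)_e=\need(y,z)_e\leq\slack(y)_e=0.
\]
All other edges have positive slack in $z^r$.
For sufficiently small $\delta>0$, the step from $z^r$ to $(1-\delta)z^r+\delta z$ is therefore consistent.
The resulting routing is within distance $r+1$ of $x$ and has positive slack wherever $z$ does.
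This proves the claim.

The increasing sequence $F_0,F_1,\ldots$ is thus constant from index $m$ on, and $F_m$ is the set of free edges.
Consider the linear program that maximizes $\sigma\leq 1$ over all migrations of length $m$ from $x$ whose last routing has slack at least $\sigma$ on $F_m$.
Its optimum is positive.
Its encoding length is bounded by a polynomial in the input size, whatever the set $F_m$ is.
The standard bound on the bit size of an optimum~\cite[Chapter~10]{schrijver} gives a fixed polynomial that we can use as $\beta$.
\end{proof}

From now on, we let $\gamma=2\beta+1$.
The next lemma says that a sufficiently small fraction of the traffic can be sent quickly to any reachable routing, however distant.

\begin{lemma}\label{le-ends}
Let $x\in\{a,b\}$, let $z$ be reachable from $x$, and let $0\leq\delta\leq 2^{-\gamma}$.
Then $\dist(x,(1-\delta)x+\delta z)\leq 2m+1$.
\end{lemma}

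\begin{proof}
By Proposition~\ref{pr-convex} and Lemma~\ref{le-free}, we can go from $x$ to $u=\frac12x^\star+\frac12x$ in $m$ steps.
Let
\[
u'=\tfrac12x^\star+\bigl(\tfrac12-\delta\bigr)x+\delta z.
\]
Then $\need(u,u')=\delta\cdot\need(x,z)$.
On an edge that is not free for $x$, this is $0$ by Lemma~\ref{le-free}(i).
On a free edge $e$, it is at most $2^{-\gamma}2^\beta=2^{-\beta-1}\leq\slack(u)_e$.
So the step from $u$ to $u'$ is consistent.
In $m$ further steps, we take the part $\frac12x^\star$ back to $\frac12x$ while keeping the other two parts fixed.
\end{proof}

Let $q=\lceil 6/\varepsilon\rceil$ and $N=\gamma q(q+2)$.
For an integer $H\geq 1$, an \emph{$H$-schedule} is a sequence of routings $u^0,\ldots,u^N$ such that
\begin{itemize}
\item $\dist(a,u^0)\leq 2m+1$ and $\dist(u^N,b)\leq 2m+1$;
\item $\need(u^i,u^{i+1})\leq H\cdot\min\{\slack(u^i),\slack(u^{i+1})\}$, for $0\leq i<N$.
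\end{itemize}
By Proposition~\ref{pr-phase}, an $H$-schedule yields a migration from $a$ to $b$ of length $NH+4m+2$.
This migration consists of $N$ phases of length $H$ and $4m+2$ single steps.
Every $H$-schedule is also an $(H+1)$-schedule.

For a given $H$, the $H$-schedules and the accompanying single steps are described by a linear program of size polynomial in the input size, $q$, and $\log H$.
Indeed, the second condition holds if and only if there is a vector $z^i\geq\max\{u^{i+1}-u^i,0\}$ with $Az^i\leq H\cdot\slack(u^i)$ and $Az^i\leq H\cdot\slack(u^{i+1})$.
The second stage of the proof is the following lemma.

\begin{lemma}\label{le-smooth}
Suppose that $K=\dist(a,b)$ is finite and positive, and let $h=\lceil K/(\gamma q^2)\rceil$.
Then there is an $H$-schedule with $H=\lceil(1+1/q)h\rceil$.
\end{lemma}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{th-fptas}]
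Let $K_0=q(3N+4m+2)$.
Using Proposition~\ref{pr-convex}, we test the lengths $0,1,\ldots,K_0$ in turn.
If one of them is feasible, we return a shortest migration, with each step as a separate phase.

Otherwise, we test whether a $2^{2\beta}$-schedule exists.
This is the case if and only if $b$ is reachable from $a$.
Indeed, a schedule yields a migration.
Conversely, if $b$ is reachable from $a$, then the same edges are free for $a$ and for $b$.
By Lemma~\ref{le-free}, the vector $\need(a^\star,b^\star)$ vanishes on all other edges and is at most $2^\beta$ on the free ones, where both $a^\star$ and $b^\star$ have slack at least $2^{-\beta}$.
So $u^0=a^\star$ and $u^1=\cdots=u^N=b^\star$ form a $2^{2\beta}$-schedule.

If the test succeeds, we find the least $H$ that admits an $H$-schedule by binary search, and we return the corresponding phases.
In total, we solve polynomially many linear programs of polynomial size.

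Let $K=\dist(a,b)>K_0$.
Since $N/(\gamma q^2)=1+2/q$, Lemma~\ref{le-smooth} bounds the length of the returned migration by
\begin{align*}
NH+4m+2
&\leq N\Bigl(\Bigl(1+\frac1q\Bigr)\Bigl(\frac{K}{\gamma q^2}+1\Bigr)+1\Bigr)+4m+2\\
&\leq\Bigl(1+\frac1q\Bigr)\Bigl(1+\frac2q\Bigr)K+3N+4m+2\\
&\leq\Bigl(1+\frac5q\Bigr)K+\frac Kq\ \leq\ (1+\varepsilon)K.\qedhere
\end{align*}
\end{proof}

\subsubsection*{Proof of Lemma~\ref{le-smooth}}
Let $\langle x^0=a,\ldots,x^K=b\rangle$ be a shortest migration.
Extend it to all integer times by setting $x^t=a$ for $t<0$ and $x^t=b$ for $t>K$.
Let $\pi$ be the probability distribution on the integers with
\[
\pi(j)\ \text{ proportional to }\ 2^{-|j|/(qh)}.
\]
Shifting $\pi$ by one changes each probability by a factor of at most $2^{1/(qh)}$.
This is the property of the two-sided exponential distribution that is familiar from differential privacy~\cite{dmns}.
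For every integer $t$, define
\[
y^t=\sum_{j\in\mathbb{Z}}\pi(j)\,x^{t+j}.
\]
The pairs $(x^s,x^{s+1})$ take only finitely many values, and all of them are consistent.
The pair $(y^t,y^{t+1})$ is a convex combination of these pairs.
Hence each $y^t$ is a routing, and each step from $y^t$ to $y^{t+1}$ is consistent.

Let $\tau=\gamma qh$.
We show that the routings $u^i=y^{-\tau+ih}$, for $0\leq i\leq N$, form an $H$-schedule.

\begin{claim}\label{cl-middle}
For $0\leq i<N$, we have $\need(u^i,u^{i+1})\leq H\cdot\min\{\slack(u^i),\slack(u^{i+1})\}$.
\end{claim}

\begin{proof}
Since $\slack$ is affine,
\[
\slack(y^t)=\sum_{s\in\mathbb{Z}}\pi(s-t)\,\slack(x^s).
\]
All terms are non-negative, and $\pi(s-t)\leq 2^{|t-t'|/(qh)}\pi(s-t')$ for all $s$, $t$, and $t'$.
Thus, whenever $|t-t'|\leq h$,
\[
\slack(y^t)\leq 2^{1/q}\,\slack(y^{t'})\leq(1+1/q)\,\slack(y^{t'}).
\]
Let $t=-\tau+ih$, so that $u^i=y^t$ and $u^{i+1}=y^{t+h}$.
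By the triangle inequality and the consistency of each step,
\[
\need(y^t,y^{t+h})\leq\sum_{j=0}^{h-1}\slack(y^{t+j})\leq(1+1/q)\,h\cdot\min\{\slack(y^t),\slack(y^{t+h})\}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl-ends}
We have $\dist(a,u^0)\leq 2m+1$ and $\dist(u^N,b)\leq 2m+1$.
\end{claim}

\begin{proof}
Let
\[
\delta=\sum_{j>\tau}\pi(j)=2^{-\tau/(qh)}\sum_{j>0}\pi(j)\leq 2^{-\gamma}.
\]
For $j\leq\tau$, we have $x^{-\tau+j}=a$.
Hence $u^0=(1-\delta)a+\delta z$, where $z$ is a convex combination of $x^0,\ldots,x^K$.
By Proposition~\ref{pr-convex}, $z$ is reachable from $a$, and Lemma~\ref{le-ends} gives the first bound.

For the second bound, note that $u^N=y^t$ with
\[
t=-\tau+Nh=\gamma q^2h+\tau\geq K+\tau.
\]
So $x^{t+j}=b$ for all $j\geq-\tau$.
As $\pi$ is symmetric, $u^N=(1-\delta)b+\delta z'$ for a convex combination $z'$ of $x^0,\ldots,x^K$.
This routing $z'$ is reachable from $b$, and Lemma~\ref{le-ends} applies again.
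\end{proof}

Claims~\ref{cl-middle} and~\ref{cl-ends} are the two conditions in the definition of an $H$-schedule.
This proves Lemma~\ref{le-smooth}, and with it Theorem~\ref{th-fptas}.\qed

\end{document}
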